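# Measuring Kaos-land: the dimension of the closure of T-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneading scans of Lorenz-like systems display nested spirals centered at Bykov T-points. We prove that these centers accumulate on a fractal, and we bound its Hausdorff dimension from below. We begin with a general Bykov cycle. The closure of the nearby T-points has positive dimension in a two-parameter family. In a three-parameter family it has dimension greater than two, although T-points have codimension two. We then turn to the Lorenz model. Without computer assistance or genericity assumptions, we show that the closure of its T-points has positive dimension in every plane $b=\mathrm{const}$, and dimension at least two in the full parameter space.

## 1. Introduction

The phase portrait of the Lorenz model [1],

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz, \tag{1}$$

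is among the most familiar pictures in mathematics. Its parameter space is much less understood. Barrio, A. Shilnikov and L. Shilnikov [2], and then Xing, Wojcik, Zaks and A. Shilnikov [3], colored the $(r,\sigma)$-plane by the kneading sequence of the right separatrix $\Gamma$ of the origin $O$. The main finding of [3], for Eqs. (1) and for a related "Homoclinic Garden" model, is numerical: the diagram appears to be a fractal made of spirals within spirals.

The center of each spiral is a *T-point*. By this we mean a parameter at which the nonzero equilibria $O_1,O_2$ are saddle-foci with one-dimensional stable manifolds, and $\Gamma$ lies in one of those manifolds. Connections to sinks do not count.

The local theory goes back to Bykov [4] and to Glendinning and Sparrow [5]. It shows that a generic T-point is accompanied by countably many others. Knobloch, Lamb and Webster [6] extended that theory and constructed shift dynamics near the cycle. Homburg and Natiello [7] found another mechanism by which T-points accumulate. For Eqs. (1), Creaser, Krauskopf and Osinga [8] computed long sequences of T-points. Pinsky [9] proved the existence of a trefoil connection, and Cholewa and Igra [10] studied the kneadings near it. To our knowledge, no dimension estimate was available for the set on which T-points accumulate.

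**Theorem 1.** *Consider Eqs. (1) with positive parameters.*

*(a) For every $b>0$ and every $R$, the closure of the set of T-points in the region $r>R$ of the $(r,\sigma)$-plane has positive Hausdorff dimension.*

*(b) The closure of the set of T-points in $(r,\sigma,b)$-space has Hausdorff dimension at least $2$. The dimension is strictly greater than $2$ unless the T-points themselves fill a piece of an analytic surface.*

Section 2 proves the corresponding results for general Bykov cycles, and Section 3 applies them to Eqs. (1).

Several ideas are borrowed. Passing dimension from phase space to parameter space follows Shishikura [11]. Ovsyannikov and L. Shilnikov [12] discovered that varying the saddle index creates tangencies near a saddle-focus loop. Rescaling a fold to the quadratic map is classical [13], and our shooting is a form of covering relations [14]. The large-$r$ limit of (1) is described in [15], and the Painlevé scaling at a pitchfork in [16].

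## 2. Fractal structure near a Bykov cycle

Consider a $C^\infty$ family of vector fields in $\mathbb R^3$ with parameter $a\in\mathbb R^m$. Let $O$ be a saddle with eigenvalues $\lambda_u>0>-\lambda_1>-\lambda_2$. Let $O_1$ be a saddle-focus with eigenvalues $\rho\pm i\omega$ and $-\lambda_s$, where $\rho,\omega,\lambda_s>0$. Put
$$\delta=\lambda_s/\rho,\qquad K=\omega/\rho .$$
Fix an unstable separatrix $\Gamma$ of $O$ and a stable separatrix $\Delta$ of $O_1$, and let $\mathcal T=\{a:\Gamma=\Delta\}$. We assume that there is a Bykov cycle at $a=a_*$:

**(B)** $\Gamma=\Delta$, and $W^u(O_1)$ meets $W^s(O)$ transversally along an orbit outside the strong stable manifold of $O$.

Take a cross-section $\Sigma$ near $O_1$, with a complex coordinate $w$ in which $\Delta$ passes through $w=0$. Let $\mu(a)$ be the point at which $\Gamma$ arrives on $\Sigma$.

**Theorem 2.** *Let $m=2$ and $\delta(a_*)>1$. Assume (B), and let $a_*$ be an isolated zero of $\mu$ with nonzero index. Then $\dim_H(\overline{\mathcal T}\cap U)>0$ for every neighborhood $U$ of $a_*$.*

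**Theorem 3.** *Let $m=3$, and let $\delta_*=\delta(a_*)>3$ be irrational. Assume (B), and let $a_*$ be an isolated zero of $(\mu,\delta-\delta_*)$ with nonzero index. Then $\dim_H(\overline{\mathcal T}\cap U)>2$ for every neighborhood $U$ of $a_*$.*

A nonzero Jacobian implies either index condition. Theorem 3 also has a consequence for bi-parametric sweeps, by the slicing theorem [20, Ch. 10]. For almost every orientation, a positive-measure family of parallel planes cuts $\overline{\mathcal T}\cap U$ in sets of dimension greater than one.

### 2.1. The return map and shooting

We use the standard local estimates [17, 18]. They hold uniformly in $a$, in coordinates that are $C^2$ jointly with the parameters.

Near $O_1$, the flow carries $w\in\Sigma$ to the point $(\theta,h)$ of an exit cylinder $\Pi$, where
$$\theta=\Theta(w)=\arg w-K\ln|w|+E_1,\qquad h=h(w)=|w|^\delta(1+E_2), \tag{2}$$
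and $|E_i|+|w||DE_i|\to0$ as $w\to0$. The circle $h=0$ lies in $W^u(O_1)$. We call $h$ the height.

Near $O$, take an entry section with coordinates $(d,y)$, with $W^s(O)=\{d=0\}$ and with $d>0$ on the side of $\Gamma$. The passage map is
$$(d,y)\mapsto(d^\nu+E_3,\,E_4),\qquad |E_i|+|\partial_yE_i|+d|\partial_dE_i|=O(d^{\nu'}), \tag{3}$$
where $\nu'>\nu=\lambda_1/\lambda_u$.

If $\delta(a_*)$ is irrational, then $O_1$ is nonresonant. The flow near it can then be linearized in class $C^4$ jointly with the parameters [19], and $E_1=E_2=0$. We use these coordinates for Theorem 3.

By (B), $(d,h)$ are coordinates on $\Pi$ near the return orbit. By (3), the map from there past $O$ to $\Sigma$ satisfies
$$\partial_dw=\nu d^{\nu-1}(e+o(1)),\qquad \partial_hw=o(1),$$
with $e\ne0$. Rotate $w$ so that $e>0$ at $a_*$. Then $\xi=\operatorname{Re}w$ can replace $d$ as a coordinate.

Thus, when $\operatorname{Re}\mu<0$, a point $(\vartheta(\xi,h),h)\in\Pi$ is carried to
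$$w(\xi,h)=\xi+iF(\xi,h).$$
This holds for $\operatorname{Re}\mu<\xi\le\xi_0$ and $0\le h\le h_0$. The function $\vartheta$ varies by less than $1$, and $|\partial_\xi F|\le\frac12$, $|\partial_hF|\le1$. Both $\partial_\xi\vartheta$ and $\partial_hF$ are nonzero, since the maps involved are local diffeomorphisms.

Put $s=F(0,0)$, and extend it by $s=\operatorname{Im}\mu$ when $\operatorname{Re}\mu\ge0$. Then
$$|F(\xi,h)-s|\le\tfrac12|\xi|+h,\qquad |s-\operatorname{Im}\mu|\le\tfrac12|\operatorname{Re}\mu|. \tag{4}$$

An orbit makes one circuit from $w$ to $w(\xi',h')$ if $h'=h(w)$ and
$$\Theta(w)-\vartheta(\xi',h')-2\pi k=0 \tag{5}$$
for some integer $k$, which we call the *label*. A chain of circuits that starts at $w=\mu$ and ends at $w=0$ gives a point of $\mathcal T$. We set the last $\xi$ equal to zero, so that the closing equation is $F(0,h)=0$. The heights are determined recursively. The unknowns are therefore $a$ and the intermediate values of $\xi$.

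We confine each intermediate $\xi$ to an interval. We confine $a$ to a *box* $\Omega$ in a small ball $U$, by placing $\operatorname{Re}\mu$ and $s$ in intervals close to $0$. If $m=3$, we also require $|\delta-\delta_*|\le\varepsilon_0$. The endpoints of all intervals may depend continuously on $a$.

**Lemma 1.** *Pair the equations with the confined quantities. Suppose that each equation is continuous and has strictly opposite signs on the two faces where its own quantity is at an endpoint. Then the system has a solution.*

*Proof.* Normalize all intervals affinely to $[-1,1]$. By (4) and the index hypothesis, the normalized parameter quantities define a map of nonzero degree on $U$, and $\Omega$ lies in the interior of $U$. Deform each equation linearly to plus or minus its own normalized quantity. No zero appears on the boundary, so the degree of the system is nonzero. ∎

Put
$$R_k=e^{-2\pi k/K},\qquad I_k^\pm=\pm[R_k/L,\ LR_k].$$
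If $\xi\in I_k^\pm$ and $|s|+h\le|\xi|$, then (4) gives $|\xi|\le|w|\le2|\xi|$. Taking $\arg w\in(-\pi/2,3\pi/2)$, the left side of (5) equals $-K\ln(|\xi|/R_k)+O(1)$.

Fix $L$ so large that this expression has opposite signs at the two ends of $I_k^\pm$, whatever $\xi'$ is. We call such a circuit *regular*. The same estimate applies to the first point $w=\mu$ when $\operatorname{Re}\mu\in I_k^-$.

The next height is comparable to $R_k^\delta$. Hence, for large $k$, a regular circuit with label $k$ can be followed by one with any large label $k'\le k+1$, provided that
$$|s|\le R_{k'}/(2L). \tag{6}$$

### 2.2. Proof of Theorem 2

Fix a large $k$ and take the box
$$\operatorname{Re}\mu\in I_k^-,\qquad |s|\le R_{k+1}/(2L).$$
Consider the labels $k,k_q,\dots,k_1$, with each $k_i\in\{k,k+1\}$, and put the corresponding intermediate unknowns in $I^+_{k_i}$.

Pair the first circuit with $\operatorname{Re}\mu$, and each later circuit with its starting $\xi$. Pair the closing equation with $s$. It changes sign because $|F(0,h)-s|\le h=O(R_k^\delta)$. Lemma 1 gives a T-point.

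Now fix an infinite sequence $\mathbf k=(k_1,k_2,\dots)$ and let $q\to\infty$. Any limit parameter lies in $\overline{\mathcal T}$. At that parameter $\Delta$, followed backward, makes circuits with labels $k_1,k_2,\dots$.

These circuits form a compact family of smooth Poincaré maps with bounded flight times, and the label is locally constant. Consequently there is $\Lambda>1$ with the following property. If two backward orbits are close at one step, they have the same next label, and the next distance is at most $\Lambda$ times the sum of the present distance and $|a-a'|$. By induction, if the sequences of $a$ and $a'$ first differ at place $i$, then
$$|a-a'|\ge c\Lambda^{-i}. \tag{7}$$

So $a\mapsto\mathbf k$ is a Lipschitz map from a subset of $\overline{\mathcal T}$ onto the full two-shift with metric $\Lambda^{-i}$. That space has dimension $\ln2/\ln\Lambda>0$. ∎

### 2.3. Proof of Theorem 3

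Fix $k$ as above, and let $\Omega_0$ be the same box with the added condition $|\delta-\delta_*|\le\varepsilon_0$. Take $\varepsilon_0$ small enough that $\delta>3$ on it. The constant $\Lambda$ can be chosen uniformly on $\Omega_0$, and it stays fixed from now on.

We will make $\Gamma$ follow a horseshoe of dimension almost one, while $\Delta$ still follows the two-shift.

**Step 1: a fold.** Uniformly on $\Omega_0$, the functions $F$ and $\vartheta$ are $C^4$ near $(0,0)$, and $\partial_hF$ and $\partial_\xi\vartheta$ are bounded away from zero. Let $s$ be small and nonzero, with sign opposite to that of $\partial_hF$.

Put $\beta=\partial_\xi F(0,0)$. Then $w(st,0)=s\,(t+i(1+\beta t)+O(s))$, so
$$\Theta(w(st,0))=-K\ln|s|+\psi(t)+O(s)$$
in $C^3$ on bounded intervals of $t$. Write $t+i/(1+i\beta)=\tilde t+i\tilde y$, where $\tilde y=1/(1+\beta^2)$. Differentiation gives
$$\psi'=-\frac{\tilde y+K\tilde t}{\tilde t^{\,2}+\tilde y^2},$$
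which has a single, simple zero.

Hence $\Theta(w(\xi,0))$ has a critical point $\xi_c=O(s)$. The critical value is $\Theta_c=-K\ln|s|+O(1)$, and the second derivative is $-2g/s^2$ with $g\asymp1$.

Let $\vartheta_c$ and $\vartheta_c'$ be the values of $\vartheta$ and $\partial_\xi\vartheta$ at $(\xi_c,0)$. For a large integer $l$, put
$$G=\vartheta'_c/g,\qquad \xi=\xi_c+Gs^2u,\qquad A(a)=\frac{\Theta_c-\vartheta_c-2\pi l}{\vartheta_c'Gs^2}.$$

Consider heights $h\le h_1|s|^\delta$, for a constant $h_1$. Such a height changes $\Theta$ by $O(|s|^{\delta-1})$. By Taylor's formula, (5) with label $l$ becomes
$$A-u^2\bigl(1+O(|su|)\bigr)-u'\bigl(1+O(|s|)\bigr)+O(|s|^{\delta-3})=0 \tag{8}$$
for $u=O(|s|^{-1/2})$ and $u'=O(|s|^{-1})$.

In (8) we replace $A(a)$ by a constant $A_0$, and we add the *tuning equation* $A(a)=A_0$ to the system. This does not change the solutions.

For bounded $u$, Eq. (8) defines a map $f$ of $(u,\hat h)$, where $\hat h=h/|s|^\delta\in[0,h_1]$. Its first component converges in $C^1$ to $Q(u)=A_0-u^2$ as $s\to0$. Its second component is $|w/s|^\delta$, which lies in $[0,h_1]$ if $h_1$ is large. The derivatives of this component in $u$ and $\hat h$ are $O(|s|)$ and $O(|s|^{\delta-1})$.

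**Step 2: a thick horseshoe.** For $A_0=2$ we have $Q^n(-2\cos\phi)=-2\cos2^n\phi$. Therefore $|(Q^n)'|\le2^{n+1}/\sqrt3$ on $[-1,1]$. For large $n$, this interval contains $N\ge2^n/4$ disjoint closed intervals $D_1,\dots,D_N$, each mapped monotonically onto $[-\frac32,\frac32]$. Fix $n$ so that
$$\frac{\ln N}{\ln 2^{n+1}}+\frac{\ln2}{\ln\Lambda}>1. \tag{9}$$

Choose a nondegenerate compact interval $J\subset(2,\infty)$ sufficiently close to $2$. For $A_0\in J$ and small $s$:

- $f^n$ sends the two ends of each $D_i$ to opposite sides of $[-\frac54,\frac54]$, for every $\hat h$;
- $f^n$ is $2^{n+1}$-Lipschitz on $[-1,1]\times[0,h_1]$ in the maximum norm.

Moreover, $Q$ has a fixed point $u_*\in(1,\frac54)$, and $Q^i(0)\to-\infty$ uniformly for $A_0\in J$.

**Step 3: the chain.** Take a large integer $j$, and let $l=\lfloor\delta_*j\rfloor$. Define the box $\Omega\subset\Omega_0$ by
$$\operatorname{Re}\mu\in I_k^-,\qquad |s|\in[R_l/L',\ L'R_l],\qquad |\delta-\delta_*|\le\varepsilon_0,$$
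with the sign of $s$ as above.

The tuning equation reads $-K\ln(|s|/R_l)+O(1)=0$. For a large constant $L'$, it changes sign between the two $s$-faces.

Choose a constant $p$ so that (6) holds for all $k'\le l-p$, and so that $|\xi|\ge2|\xi_c|$ on $I_{l-p}^\pm$. Choose $h_1$ to cover the heights produced by $I^\pm_{l-p}$ as well. On one of these two intervals, which we call $I_*$, we have $u<0$.

For a constant $M\ge3$, define
$$J_i=\bigl[-M|s|^{-2^{-i}},\ -M^{-1}|s|^{-2^{-i}}\bigr],\qquad i\ge0 .$$
If $M$ is large enough, the $u$-range of $I_*$ lies in $J_0$.

Suppose $u'\in J_i$. The left side of (8) is negative at the left end of $J_{i+1}$ and positive at its right end. Indeed, put $T=|s|^{-2^{-i}}\ge1$. Up to $o(T)$, the first value is at most $A_0-(M^2-M)T$, and the second is at least $A_0+(M^{-1}-M^{-2})T$.

Choose $i_*$ so that $J_{i_*}\subset[-2M,0)$ throughout $\Omega$. Choose $n_*$, independent of $j$, so that $Q^{n_*}(0)<-2M-1$.

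Given words $i_1\dots i_q$ and $k_1\dots k_q$, prescribe the following chain:

1. Regular circuits with labels $k,k+1,\dots,l-p$, starting from $\mu$.
2. Steps of $f^n$, starting successively in $D_{i_1},\dots,D_{i_q}$.
3. One step of $f^{n_*}$, starting in $[0,u_*]$.
4. Circuits (8), starting successively in $J_{i_*},\dots,J_1$.
5. One regular circuit with label $l-p$, starting in $I_*$.
6. Regular circuits with labels $k_q,\dots,k_1$, followed by $k+1,k+2,\dots,j$.
7. The closing equation.

In stages 1 and 6 the intermediate unknowns lie in the intervals $I^+$. In stages 2 and 3 the equation says that the $u$-component of the image equals the next unknown. We have checked the sign condition for every step in stages 1–6. Pair the tuning equation with $s$, and the closing equation with $\delta$.

It remains to check the closing equation. The last height satisfies $h\asymp R_j^\delta$, so
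$$\ln(h/|s|)=2\pi(l-j\delta)/K+O(1).$$
As $j\to\infty$, this tends to $\mp\infty$ on the faces $\delta=\delta_*\pm\varepsilon_0$. Since $s$ and $\partial_hF$ have opposite signs, $F(0,h)$ has opposite signs on these faces.

Fix $j$ large. Lemma 1 gives a T-point for every pair of words and every $A_0\in J$.

**Step 4: dimension.** Let $q\to\infty$. For every
$$(\mathbf i,\mathbf k,A_0)\in\{1,\dots,N\}^{\mathbb N}\times\{k,k+1\}^{\mathbb N}\times J$$
we obtain a parameter $a\in\overline{\mathcal T}$ with $A(a)=A_0$. After a fixed initial flight, $\Gamma$ follows $\mathbf i$. After a fixed backward flight, $\Delta$ follows $\mathbf k$.

The two fixed flights depend on $a$ in a Lipschitz way on the compact set of parameters that realize them. So (7) still holds for $\mathbf k$, with a new $c$ and the same $\Lambda$.

In the forward direction, a step of $f^n$ multiplies the distance between two orbits by at most $2^{n+1}$ and adds $O(|a-a'|)$. The intervals $D_i$ are separated by gaps. Hence, if $\mathbf i$ and $\mathbf i'$ first differ at place $t$, then $|a-a'|\ge c\,2^{-(n+1)t}$. Finally, $A$ is $C^1$.

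Thus a subset of $\overline{\mathcal T}$ has a Lipschitz map onto the product above, where the two shifts carry the metrics $2^{-(n+1)t}$ and $\Lambda^{-i}$. The dimension of this product is the sum of the three dimensions. By (9), the sum exceeds $2$. ∎

### 2.4. Crossing is enough

We say that $W^u(O_1)$ *crosses* $W^s(O)$ along an orbit if $d$ changes sign there along $W^u(O_1)$.

**Lemma 2.** *Let the vector field be analytic, with $\Gamma=\Delta$. If $W^u(O_1)$ crosses $W^s(O)$ along an orbit outside the strong stable manifold of $O$, then (B) holds.*

*Proof.* The two surfaces have contact of finite odd order $n$. Parametrize the arc of $W^u(O_1)$ with $d>0$ by $t>0$, so that $d\asymp t^n$ and $td'/d\to n$.

By (3), its image on $\Sigma$ satisfies $w\to0$ and $tw'/w\to n\nu$. By (2), its next image on $\Pi$ winds infinitely often toward $h=0$, with $d\theta/d\ln h\to-K/\delta$.

Since the contact is odd, $W^s(O)\cap\Pi$ contains an arc that enters $h>0$. On this arc $h\asymp t^n$ and $d\theta/d\ln h\to0$. The two curves therefore meet transversally at arbitrarily small heights. The resulting orbits approach $O$ close to the original one, so they also avoid the strong stable manifold. ∎

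## 3. Lorenz model: primary and secondary T-points

The notation of this section is independent of the proofs above. Put $\varepsilon=(\sigma(r-1))^{-1/2}$, use the time $\tau=t/\varepsilon$, and set
$$X=\varepsilon x,\qquad P=X',\qquad Z=\frac z{r-1}-1,\qquad W=Z-\frac{X^2}2 .$$
Eqs. (1) become
$$X''+\lambda X'+ZX=0,\qquad W'=-\alpha(1+W)+\gamma X^2, \tag{10}$$
with $\alpha=\varepsilon b$, $\lambda=\varepsilon(\sigma+1)$ and $\gamma=\varepsilon\sigma-\alpha/2$.

We work in the regime
$$\sigma=\kappa b\ln(1/\alpha),\qquad \tfrac14\le\kappa\le11,\qquad \alpha\to0, \tag{11}$$
with $b$ in a compact subset of $(0,\infty)$. All estimates are uniform there, and $c,C$ denote positive constants.

The characteristic polynomial of (1) at $O_1$ is
$$\ell^3+(\sigma+b+1)\ell^2+b(\sigma+r)\ell+2b\sigma(r-1).$$
It gives $\lambda_s=2\sigma+O(\sigma^3/r)$ and $2\rho=\lambda_s-\sigma-b-1$, with $\omega\neq0$. So $O_1$ is a saddle-focus of the required type, and
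$$\delta=4+(4+o(1))\frac{b+1}\sigma . \tag{12}$$
At $O$, the leading stable direction is the $z$-axis.

We also use pendulum variables, defined by
$$\zeta=\frac{z-r}{r-1}=B\cos\varphi,\qquad \frac y{r-1}=-B\sin\varphi,\qquad D=B+\zeta-\frac{X^2}2 .$$
Direct differentiation gives
$$\begin{aligned}
X'&=-B\sin\varphi-\varepsilon\sigma X, &\qquad \varphi'&=X+\frac{\alpha(1+Z)-\varepsilon\zeta}{B}\sin\varphi,\\
B'&=-\varepsilon B\sin^2\varphi-\alpha(1+Z)\cos\varphi, & D'&=\varepsilon\Bigl(\sigma-\frac g2\Bigr)X^2-\varepsilon gD,
\end{aligned} \tag{13}$$
where $g=(B-\zeta+b(1+Z))/B$.

On $\Gamma$ and on $W^u(O_1)$ we have $1+Z\ge1+W>0$, by (10). The equation for $B$ gives $B\le C$, and hence $X^2=2(Z-W)\le C$. In particular, $0\le g\le C$ whenever $B\ge c$.

We will match $\Gamma$ with $\Delta$ on the plane $W=0$. Let $\Phi$ be the continuous polar angle of $(P,X)$ along an orbit, and put
$$H=\tfrac12P^2+\tfrac12WX^2+\tfrac18X^4,\qquad\text{so that}\qquad H'=-\lambda P^2+\tfrac12W'X^2 .$$
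The pair $(\ln H,\Phi \bmod 2\pi)$ gives coordinates on that plane minus the $z$-axis.

### 3.1. The two separatrices

**Lemma 3.** *Along $\Gamma$, the variable $W$ rises above $\frac34$. Its next zero is transverse, and at that zero*
$$c\,\alpha^{5\kappa}\le H_\Gamma\le\alpha^{\kappa/8},\qquad \frac1{13\alpha}\le\Phi_\Gamma\le\frac3\alpha .$$

*Proof.* As $\alpha\to0$, the separatrix converges on $\tau\le0$ to $X=2\operatorname{sech}\tau$, $W=-1$, with uniform exponential decay at $-\infty$. Since $D=0$ at $O$, Eq. (13) gives $D(0)\ge c\lambda$.

*First stage.* During any further time $O(1/\lambda)$ we have $B=1+o(1)$ and $D\ge c\lambda$, where $c$ does not depend on the constant in $O(1/\lambda)$. Hence $|\varphi|<\pi$.

Put $\tilde D=D-\frac12\varepsilon\sigma X\varphi$. Then $|\tilde D-D|\le C\lambda$, and
$$\tilde D'\ge c\lambda(X^2+\varphi\sin\varphi)-C\varepsilon D-C\lambda^2 .$$
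While $2B-D\ge0.01$, we have $X^2+\varphi\sin\varphi\ge c\sqrt D$. For $|\varphi|\ge1$ this follows from $D\le B(\pi-|\varphi|)^2/2$. For $|\varphi|\le1$ it follows from $2B-D=X^2/2+B(1-\cos\varphi)$.

Therefore $\bigl((\tilde D+C\lambda)^{1/2}\bigr)'\ge c\lambda$. So $2B-D$ reaches $0.01$ at a time $\tau_1=O(1/\lambda)$. Until then, $W=D-B+o(1)$ can decrease only by $o(1)$. At $\tau_1$ we have $W=0.99+o(1)$ and $0.009\le H\le0.01$.

*Second stage.* While $W\ge\frac12$ and $H\le\frac1{16}$, we have $X^2\le4H\le W/2$. The function
$$\tilde H=H+\tfrac12\lambda XP+\tfrac14\lambda^2X^2=(1+o(1))H$$
then satisfies
$$\tilde H'=-\tfrac\lambda2\bigl(P^2+WX^2+\tfrac12X^4\bigr)+\tfrac12W'X^2\le-\tfrac\lambda2\tilde H .$$
Thus $H\le0.011e^{-\lambda(\tau-\tau_1)/2}$ and $\int\gamma X^2\,d\tau<0.1$. By (10), $W$ reaches $\frac12$ at a time $\tau_2$ with
$$\frac1{4\alpha}\le\tau_2-\tau_1\le\frac1{2\alpha}.$$
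Consequently $H(\tau_2)\le\alpha^{\kappa/8}$.

*Third stage.* While $W\ge0$ and $H\le\alpha^{\kappa/8}$, the bound $X^4\le8H$ gives $\gamma X^2=o(\alpha)$. So $W'=-\alpha(1+W)(1+o(1))$ and $H'\le0$. Hence $W$ vanishes transversally at a time $\tau_3\le\tau_1+1/\alpha$, and the upper bound on $H_\Gamma$ follows.

For the lower bound, we have $(\ln H)'\ge-2\lambda-5\alpha$ in the second stage and $(\ln H)'\ge-2\lambda+W'/W$ in the third. So $H\ge c\alpha^{5\kappa}$ when $W=\alpha^{3\kappa}$. After that moment,
$$(\sqrt H)'\ge-\lambda\sqrt H-|W'| ,$$
and the remaining time is $O(\alpha^{3\kappa-1})$. Thus $\sqrt H$ loses only a fraction $o(1)$ of its value.

Finally,
$$\Phi'=\frac{P^2+\lambda XP+ZX^2}{P^2+X^2}.$$
This is at most $2$ on $[0,\tau_3]$ and at least $\frac13$ on $[\tau_1,\tau_2]$. Also, $\Phi$ crosses multiples of $\pi$ only upward. These facts give the bounds on $\Phi_\Gamma$. ∎

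**Lemma 4.** *One stable separatrix $\Delta$ of $O_1$, followed backward, first meets $W=0$ transversally at a point with $H_\Delta\asymp\alpha^{4/3}$ and $\Phi_\Delta=O(1)$.*

*Proof.* At $O_1$ we have $X^2=b/\sigma$ and $W=W_1=-b/(2\sigma)$. Put $v=W-W_1$ and $q=Z'/X$. Then
$$W'=-2\varepsilon\sigma v+2\gamma Z,\qquad Z'=Xq,\qquad q'=-XZ+\ell q-(\ell+\alpha)\frac{W'}X,$$
where $\ell=\varepsilon(\sigma-b-1)-W'/X^2$.

Linearizing these equations, with the stable eigenvalue $-(2+o(1))\varepsilon\sigma$, gives $|q|+|Z|=o(|v|)$ on the stable eigenvector. Let $\Delta$ be the branch with $v>0$. With $S=q^2+Z^2$, it starts in the region
$$2\sqrt S\le\min(v,-W).$$
In this region,
$$|W|\le X^2\le3|W|,\qquad \varepsilon\sigma v\le-W'\le3\varepsilon\sigma v,\qquad \alpha\le\ell\le2\alpha/|W| .$$
Completing the square gives $S'\ge-2\ell W'^2/X^2$. Therefore $dS/dv\le12\alpha\varepsilon\sigma v/W^2$, and integration yields
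$$S\le\frac{24(\varepsilon\sigma v)^2}{|W|}\le\frac{6\alpha^2}{|W|}.$$
These bounds keep the backward orbit strictly inside the region until $W=-3\alpha^{2/3}$. At that moment $X\asymp\alpha^{1/3}$ and $P=q-W'/X=O(\alpha^{2/3})$.

Rescale $X=\alpha^{1/3}\hat X$, $W=\alpha^{2/3}\hat W$ and $\tau=\alpha^{-1/3}\hat\tau$. Eqs. (10) converge to the Painlevé II system
$$\hat X''+(\hat W+\hat X^2/2)\hat X=0,\qquad \hat W'=-1 .$$
Its solutions exist on bounded time intervals, and the line $\hat X=\hat X'=0$ is invariant. Our initial data lie in a compact set disjoint from that line. After backward time $3+o(1)$, the rescaled amplitude is therefore bounded above and below, and the angle is bounded. ∎

### 3.2. Closing the cycle

**Lemma 5.** *Every nonconstant orbit in $W^u(O_1)$ that remains in $X>0$ converges to $O$.*

*Proof.* Put $c_0=b/(16(1+b))$. We first show that $B$ reaches $c_0$.

Let $p=P/X$, so that $p'=-p^2-\lambda p-Z$. The function
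$$\mathcal L=\frac{P^2+Z^2}2+\varepsilon\sigma\Bigl(XP+\frac{\lambda X^2}2\Bigr)-\alpha(p+\lambda\ln X)-\alpha\Bigl(Zp+\alpha\ln X-\frac{\varepsilon\sigma X^2}2-\frac{\alpha+\lambda}2p^2\Bigr)$$
satisfies
$$\mathcal L'=\varepsilon p^2\bigl[b(1+Z)-(1+b)X^2-b(\alpha+\lambda)(p+\lambda)\bigr].$$

While $B\le c_0$, we have $p\le2$. We also have $W>-2c_0$, because $W'>0$ at $W=-2c_0$. Hence $X^2\le7c_0$, and the bracket is positive.

Suppose that $B<c_0$ forever. The $\omega$-limit set cannot meet $X=0$. A point there with $P\ne0$ would force a crossing. A point with $P=0$ lies on the $z$-axis and flows to $O$, where $B>1$.

LaSalle's principle now shows that the limit set is $O_1$. This is impossible, since $\mathcal L$ has increased strictly from its value at $O_1$.

Start, then, from a moment when $B=c_0$, and consider the interval on which $B\ge c_0/2$. By (13), $B'\ge-C\varepsilon(1+\cos\varphi)$ there.

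While $D\le0$, we have $D'\ge\varepsilon\sigma X^2/2$ and $B(1+\cos\varphi)\le X^2/2$. So $\int X^2\le C/(\varepsilon\sigma)$, and $B$ loses at most $C/\sigma$.

Once $D>0$, it stays positive, and $|\varphi|<\pi$. Since $X>0$, the function $\sin\varphi$ changes sign at most once. Integrating the first two equations in (13) gives
$$\int X\le2\pi+C\varepsilon\int|\sin\varphi|,\qquad \int|\sin\varphi|\le C+C\lambda\int X .$$
Both integrals, and the total variation of $\varphi$, are therefore bounded.

An interval on which $|\varphi|\le\pi/3$ has bounded length, by Sturm comparison in (10), because $Z\ge c_0/4$ and $X>0$ there. Only boundedly many maximal intervals of this kind reach $|\varphi|\le\pi/6$. Outside that smaller range, $1+\cos\varphi\le C|\sin\varphi|$. Hence $\int(1+\cos\varphi)\le C$, and $B$ loses only $O(\varepsilon)$.

Thus $B$ never falls to $c_0/2$, and $\int X^2<\infty$. It follows that $X\to0$. The only compact invariant set in $X=0$ is $O$. ∎

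**Lemma 6.** *$W^u(O_1)$ crosses $W^s(O)$ along an orbit outside the strong stable manifold of $O$.*

*Proof.* The nonconstant orbits of $W^u(O_1)$ form a circle. Let $\mathcal A$ be the closed subset of those that remain in $X>0$. By Lemma 5, they converge to $O$.

Near any of them, $\mathcal A$ is the zero set of an analytic function $d$ defining $W^s_{\rm loc}(O)$. Indeed, $X$ keeps its sign along orbits in $W^s_{\rm loc}(O)$. An orbit with small $d\ne0$ follows $\Gamma$ or its mirror image, and so reaches $X=0$, by Lemma 3. Hence $\mathcal A$ is finite or is the whole circle.

In the second case, $W^u(O_1)\cup\{O\}$ is an invariant topological sphere. It encloses an invariant region of finite positive volume, which contradicts the negative divergence of (1).

Suppose next that $\mathcal A$ is finite, possibly empty, and that $d$ changes sign at none of its points. Perturb the field in small disjoint balls on these orbits, pushing $d$ toward the sign it has nearby. Take the perturbation so small that the divergence remains negative. Every orbit of the circle now reaches the half-plane $\{X=0,\ P<0\}$ transversally.

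The part of $W^u(O_1)$ before this first exit is an embedded disc. Together with a disc in the half-plane, it bounds a region. The flux through the first disc is zero, and the flux through the second is outward. This contradicts the divergence theorem, so a crossing exists.

Finally, $(1+W)'\ge-\alpha(1+W)$ and $1+W>0$ along the crossing orbit. It therefore cannot approach $O$ at the strong stable rate. ∎

### 3.3. Proof of Theorem 1

Use $(\kappa,1/\alpha,b)$ as analytic coordinates on the parameter space. Take
$$\kappa\in[\tfrac14,11],\qquad 1/\alpha\in[N,100N],$$
with $N$ large. Choose an integer $n$ with $2\pi n\in[5N,5N+2\pi)$, and put
$$\Xi=(\ln H_\Gamma-\ln H_\Delta,\ \ \Phi_\Gamma-\Phi_\Delta-2\pi n).$$
The map $\Xi$ is analytic, because the crossings in Lemmas 3 and 4 are transverse. Its zeros are T-points, and Lemmas 2 and 6 show that (B) holds at each of them.

Near a zero, $\Xi$ and $\mu$ differ by a parameter-dependent local diffeomorphism that fixes $0$. They have the same zeros there, and the same indices up to sign.

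Since $\frac54<\frac43<\frac{11}8$, Lemmas 3 and 4 show that the first component of $\Xi$ is positive at $\kappa=\frac14$ and negative at $\kappa=11$. The second component is negative at $1/\alpha=N$ and positive at $1/\alpha=100N$.

(a) Fix $b$. The map $\Xi$ has degree $\pm1$ on the rectangle, which lies in $r>R$ when $N$ is large. If its zero set is infinite, analyticity implies that it contains an arc, so the dimension is at least $1$. Otherwise some zero is isolated and has nonzero index, and Theorem 2 applies.

(b) Let $b\in[\frac1{200},1]$. By (12),
$$\tfrac14(\delta-4)\ln N=(1+o(1))\frac{1+1/b}{\kappa}.$$
This is at most $8+o(1)$ on the face $b=1$, and greater than $18$ on the face $b=\frac1{200}$. So $(\Xi,\delta-\delta_*)$ has degree $\pm1$ on the three-dimensional box, for every $\delta_*$ in an interval of numbers greater than $4$.

If $\{\Xi=0\}$ contains a piece of an analytic surface, the dimension is at least $2$. Otherwise it is a compact semianalytic set of dimension at most one. In that case all but finitely many level sets of $\delta$ on it are finite.

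Choose an irrational $\delta_*$ in our interval whose level set is finite. One of its points is an isolated zero of $(\mu,\delta-\delta_*)$ with nonzero index. Theorem 3 then gives dimension greater than $2$. ∎

## 4. Summary

T-points of the Lorenz model accumulate on a set of positive Hausdorff dimension in every plane $b=\mathrm{const}$, including the plane $b=8/3$ swept in [3]. In the full parameter space, their closure has dimension at least two.

The mechanism behind the larger bound is general. Near a Bykov cycle, the future of the outgoing separatrix and the past of the incoming one can be prescribed independently. A fold makes the set of futures almost one-dimensional, and the third parameter adds one more dimension.

Three points remain open. We have no upper bounds on the dimension. We have not excluded the degenerate alternative in Theorem 1(b), a whole surface of T-points. Finally, the T-points constructed here have large $r$ and $\sigma$. Applying Theorems 2 and 3 to the particular T-points pictured in [3], including those of the Homoclinic Garden, requires checking the hypotheses there.

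## References

1. E. N. Lorenz, Deterministic nonperiodic flow, *J. Atmos. Sci.* **20**, 130–141 (1963).
2. R. Barrio, A. Shilnikov and L. Shilnikov, Kneadings, symbolic dynamics and painting Lorenz chaos, *Int. J. Bifurcation Chaos* **22**, 1230016 (2012).
3. T. Xing, J. Wojcik, M. A. Zaks and A. Shilnikov, Computational quest for Kaos-land, arXiv:1310.1122 (2013).
4. V. V. Bykov, The bifurcations of separatrix contours and chaos, *Physica D* **62**, 290–299 (1993).
5. P. Glendinning and C. Sparrow, T-points: a codimension two heteroclinic bifurcation, *J. Stat. Phys.* **43**, 479–488 (1986).
6. J. Knobloch, J. S. W. Lamb and K. N. Webster, Using Lin's method to solve Bykov's problems, *J. Differential Equations* **257** (2014).
7. A. J. Homburg and M. A. Natiello, Accumulations of T-points in a model for solitary pulses in an excitable reaction-diffusion medium, *Physica D* **201** (2005).
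8. J. L. Creaser, B. Krauskopf and H. M. Osinga, α-flips and T-points in the Lorenz system, *Nonlinearity* **28** (2015).
9. T. Pinsky, Analytical study of the Lorenz system: existence of infinitely many periodic orbits and their topological characterization, *Proc. Natl. Acad. Sci. USA* **120** (2023).
10. Ł. Cholewa and E. Igra, Kneading the Lorenz attractor, arXiv:2511.02568 (2025).
11. M. Shishikura, The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets, *Ann. of Math.* **147**, 225–267 (1998).
12. I. M. Ovsyannikov and L. P. Shilnikov, On systems with a saddle-focus homoclinic curve, *Mat. Sbornik* **130** (1986).
13. J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press (1993).
14. P. Zgliczyński and M. Gidea, Covering relations for multidimensional dynamical systems, *J. Differential Equations* **202** (2004).
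15. C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors*, Springer (1982).
16. G. J. M. Marée, Slow passage through a pitchfork bifurcation, *SIAM J. Appl. Math.* **56** (1996).
17. L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Parts I and II, World Scientific (1998, 2001).
18. A. J. Homburg and B. Sandstede, Homoclinic and heteroclinic bifurcations in vector fields, *Handbook of Dynamical Systems* **3**, 379–524 (2010).
19. F. Takens, Partially hyperbolic fixed points, *Topology* **10**, 133–147 (1971).
20. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press (1995).
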